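# Conditional Statistics in Navier-Stokes Turbulence: An Exact Law and the Failure of Linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first experimental tests of the fusion rules suggested that the Laplacian of the velocity, conditioned on a velocity increment across a large separation, is linear in that increment. We prove that in isotropic turbulence with an energy flux the conditional Laplacian cannot be linear in the vector increment. It obeys an exact third-order law, with an explicit error bound, that follows from homogeneity, isotropy and incompressibility alone. Every linear law violates it by an amount fixed by the four-fifths law. If the fusion rules are assumed, linearity fails at every odd order with a nonzero structure function, and at every even order at which the normalized longitudinal and transverse moments differ. For a single-probe signal the fusion rules then give a third-order coefficient of zero rather than one, and a quadratic correction with no free parameter.

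---

This Letter examines the linear law that Fairhall, Dhruva, L'vov, Procaccia and Sreenivasan [1] inferred from their tests of the fusion rules [2,3]. We first recall the law and what is known about it. We then state three results and derive them.

Let $\mathbf u(\mathbf x)$ be a continuous, incompressible random field with finite moments, whose statistics are invariant under translations, rotations and reflections. Any homogeneous flow gives such an ensemble after averaging over orientations. We consider increments across a large and a small separation,

$$
\mathbf V=\mathbf u(\mathbf x+R\mathbf e)-\mathbf u(\mathbf x),\qquad
\mathbf w=\mathbf u(\mathbf x+\mathbf y)-\mathbf u(\mathbf x),
\tag{1}
$$

with $|\mathbf e|=1$ and $|\mathbf y|=\rho\le R$. Write $\mathbf V=V_L\mathbf e+\mathbf V_\perp$ and $Z=|\mathbf V_\perp|^2$. The signed structure functions are $S_n=\langle V_L^n\rangle$ and $N_n=\langle V_N^n\rangle$, where $V_N$ is one transverse component. The covariance of $\mathbf V$ is $D=\mathrm{diag}(S_2,N_2,N_2)$. We put $\|\cdot\|_m=\langle|\cdot|^m\rangle^{1/m}$ and $\sigma=\|\mathbf w\|_2$. Incompressibility gives the classical relations [4]

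$$
N_2=S_2+\frac R2\frac{dS_2}{dR},\qquad
\langle V_LZ\rangle=\frac13\frac{d(RS_3)}{dR}.
\tag{2}
$$

The only dynamical input below is the four-fifths law, $S_3=-\frac45\bar\epsilon R$, where $\bar\epsilon>0$ is the mean dissipation.

There are two natural finite-difference Laplacians. With an overbar denoting the average over directions of $\mathbf y$, they are

$$
\boldsymbol\Lambda=\overline{\mathbf w},\qquad \Lambda_\parallel=w_++w_- ,
\tag{3}
$$

where $w_\pm=\mathbf e\cdot\mathbf w$ at $\mathbf y=\pm\rho\mathbf e$. The first is three-dimensional: for smooth fields, $6\boldsymbol\Lambda/\rho^2\to\nabla^2\mathbf u$ as $\rho\to0$. Its conditional average is

$$
\mathbf H(\mathbf V)=\langle\boldsymbol\Lambda\,|\,\mathbf V\rangle .
$$

The second is the surrogate available to a single probe. For it we define

$$
J_n=\langle\Lambda_\parallel V_L^{\,n-1}\rangle,\qquad
c_n=\frac{J_nS_2(R)}{J_2S_n(R)} .
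\tag{4}
$$

If $\langle\Lambda_\parallel|V_L\rangle$ is linear, then $c_n=1$ for all $n$. In Ref. [1] this coefficient (there $C_n$, up to normalization) was found to be near unity for even $n\le8$, and a linear law was proposed. Kraichnan had made a similar ansatz for a passive scalar [5].

Later work refined the tests of the fusion rules and proposed closures for their coefficients [6–8]. Departures from linearity were seen numerically in related conditional averages [9].

The closest theoretical result is due to L'vov and Procaccia [3, Sec. II C 3]. They showed that when only one large increment remains unfused, the leading term vanishes by incompressibility, provided that the small scales are isotropic. The viscous term in the equation for $S_3$ is often neglected on similar grounds [10]. Benzi *et al.* [6] disputed the prediction of Ref. [3], so an argument that assumes isotropy of the small scales at given $\mathbf V$ would not settle the matter. Our first result makes no such assumption. We know of no earlier proof that the linear law fails, or of a lower bound on its error.

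Introduce the quadratic vector field $\mathbf K$ and the parameter $\kappa$,

$$
\mathbf K(\mathbf V)=2V_L\mathbf V-|\mathbf V|^2\mathbf e,\qquad
\kappa=\frac\rho R\,\frac{\|\mathbf w\|_4\|\mathbf V\|_4}{\sigma^2}.
\tag{5}
$$

**Theorem 1.** *For every $0<\rho\le R$, with absolute constants in the error terms,*

$$
\langle H_iV_j\rangle=\tfrac16\sigma^2\delta_{ij}+O(\kappa\sigma^2),
\tag{6}
$$

$$
\langle\mathbf H\cdot\mathbf K(\mathbf V)\rangle=O(\kappa\sigma^2\|\mathbf V\|_4).
\tag{7}
$$

*Let $\mathbf H_0=\frac16\sigma^2D^{-1}\mathbf V$ and $\Gamma=\langle\mathbf K\cdot D^{-1}\mathbf V\rangle$. Then every affine function $\boldsymbol\ell(\mathbf V)$ satisfies*

$$
\frac{\|\mathbf H-\boldsymbol\ell\|_2}{\|\mathbf H_0\|_2}\ \ge\
\frac{|\Gamma|}{\|\mathbf V\|_4^2\sqrt{\operatorname{tr}D^{-1}}}-C\kappa .
\tag{8}
$$

*Where the four-fifths law holds,*

$$
\Gamma=-\frac4{15}\,\bar\epsilon R\left(\frac1{S_2}+\frac4{N_2}\right)\neq0 .
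\tag{9}
$$

By (6), the only candidate for a linear law is $\mathbf H_0$. It would make the left side of (7) equal to $\sigma^2\Gamma/6$, whereas the true value is zero at this order.

The parameter $\kappa$ is small in both ranges of interest. For $\rho$ in the inertial range, $\kappa\propto(\rho/R)^{1+\zeta_4/4-\zeta_2}$, where $\zeta_n$ are the scaling exponents. This power is $2/3$ for Kolmogorov scaling, and it is positive whenever $\zeta_2<1$. For $\rho\to0$ in a smooth field, (7) becomes

$$
|\langle\nabla^2\mathbf u\cdot\mathbf K(\mathbf V)\rangle|
\le C\,\|\nabla\mathbf u\|_4\,\|\mathbf V\|_4^2/R .
\tag{10}
$$

In this limit $\kappa$ is of order $(\eta/R)^{2/3}$ times the fourth root of the gradient flatness, with $\eta$ the Kolmogorov scale. Theorem 1 therefore also covers the true Laplacian, which the data of Ref. [1] could not resolve.

The other two results assume the fusion rules. We fix $R$, choose units with $S_2(R)=1$, and keep the moments of $\mathbf V$ bounded. We let $\rho/R\to0$ within an inertial range in which the four-fifths law holds and $S_2(r)\propto r^{\zeta_2}$ with $0<\zeta_2<1$. By (2), $\sigma^2=(3+\zeta_2)S_2(\rho)$, so $\rho/R=o(\sigma^2)$.

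At order $n$ we use the fusion rules in the form

$$
\langle w_iw_jf(\mathbf V)\rangle=\tilde F_{ij}(\mathbf y)\,\Psi[f]+o(\sigma^2),
\tag{11}
$$

$$
\langle|\mathbf w|^p|\mathbf V|^{n-p}\rangle=o(\sigma^2),\qquad 3\le p\le n .
\tag{12}
$$

Here $f$ is any homogeneous polynomial of degree $n-2$, $\Psi$ is linear in $f$, and $\tilde F$ is an isotropic tensor function. The error in (11) is uniform in the direction of $\mathbf y$. Equation (11) is the factorization for two fused increments. Equation (12) expresses $\zeta_p>\zeta_2$.

We say that the linear law *holds at order $n$* if $\langle(\mathbf H-\mathbf H_0)\cdot\mathbf G(\mathbf V)\rangle=o(\sigma^2)$ for every homogeneous polynomial field $\mathbf G$ of degree $n-1$.

**Theorem 2.** *Assume (11) and (12) at an order $n\ge3$, and suppose that the linear law holds at that order. Then*

$$
S_n=o(1)\quad(n\text{ odd}),\qquad
\frac{S_n}{S_2^{n/2}}-\frac{N_n}{N_2^{n/2}}=o(1)\quad(n\text{ even}).
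\tag{13}
$$

Experiments and simulations find nonzero odd moments, and transverse increments that are more intermittent than longitudinal ones [11]. Given the fusion rules, those findings exclude the three-dimensional linear law at both odd and even orders.

For the single probe, put $X=V_L/\sqrt{S_2}$, with skewness $\gamma=\langle X^3\rangle$ and flatness $\phi=\langle X^4\rangle$. Write $\langle\Lambda_\parallel|V_L\rangle=J_2\,h(X)/\sqrt{S_2}$, so that the law of Ref. [1] reads $h(X)=X$.

**Theorem 3.** *Assume (11) at order $3$. Then $c_3\to0$. The best mean-square quadratic approximation to $h$ is*

$$
h_2(X)=X-\frac{\gamma+o(1)}{\phi-1-\gamma^2}\,\bigl(X^2-\gamma X-1\bigr).
\tag{14}
$$

*The root-mean-square distance of $h$ from every straight line is at least $(|\gamma|-o(1))/\sqrt{\phi-1-\gamma^2}$.*

For the illustrative values $\gamma=-0.28$ and $\phi=4$, this distance is 16% of the linear term.

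The derivations rest on two facts. The first is the classical vanishing of scalar-velocity correlations [4], which also underlies the argument of Ref. [3]. Let $Q(\mathbf x)$ be either of the scalars $\overline{|\mathbf w|^2}$ and $\overline{(\mathbf w\cdot\mathbf y/\rho)^2}$. By isotropy, $\langle Q(\mathbf x)\mathbf u(\mathbf x+R\mathbf e)\rangle=g(R)\mathbf e$. As a function of $R\mathbf e$ this vector is continuous and divergence-free, so its flux $4\pi R^2g(R)$ through a sphere is zero. It also vanishes at $R=0$. Hence

$$
\langle Q\,\mathbf V\rangle=0\quad\text{for all }\rho\text{ and }R .
\tag{15}
$$

The second fact is a summation by parts, in the spirit of the identities of Pope and Ching [12]. It includes a bound on the contribution of the distant point that holds at each $R$.

**Lemma.** *Let $\mathbf G(\mathbf V,\mathbf e)$ be a polynomial vector field, covariant under joint rotations of its arguments and homogeneous of degree $n-1\ge1$ in $\mathbf V$. Put $m=2n-2$. Then, with the argument $\mathbf e$ suppressed,*

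$$
2\langle\mathbf H\cdot\mathbf G(\mathbf V)\rangle
=\overline{\langle\mathbf w\cdot[\mathbf G(\mathbf V)-\mathbf G(\mathbf V-\mathbf w)]\rangle}+E,
\tag{16}
$$

$$
|E|\le C_{\mathbf G}\,\frac\rho R\,\|\mathbf w\|_m\|\mathbf V\|_m^{\,n-1}.
\tag{17}
$$

*Proof.* We have $\langle\mathbf H\cdot\mathbf G\rangle=\langle\boldsymbol\Lambda\cdot\mathbf G\rangle$, and $2\boldsymbol\Lambda$ is the directional average of the sum of the increments across $\mathbf y$ and $-\mathbf y$. In the term with $-\mathbf y$, translate $\mathbf x$ to $\mathbf x+\mathbf y$. That term becomes

$$
-\bigl\langle\mathbf w\cdot\mathbf G\bigl(\mathbf u(\mathbf x+\mathbf y+R\mathbf e)-\mathbf u(\mathbf x+\mathbf y)\bigr)\bigr\rangle .
$$

Since $\mathbf V-\mathbf w=\mathbf u(\mathbf x+R\mathbf e)-\mathbf u(\mathbf x+\mathbf y)$, Eq. (16) holds with

$$
E=\overline{\Bigl\langle\mathbf w\cdot\Bigl[
\mathbf G\bigl(\mathbf v(\mathbf x+R\mathbf e)-\mathbf v(\mathbf x+\mathbf y)\bigr)
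-\mathbf G\bigl(\mathbf v(\mathbf x+\mathbf y+R\mathbf e)-\mathbf v(\mathbf x+\mathbf y)\bigr)
\Bigr]\Bigr\rangle},
\tag{18}
$$

where $\mathbf v=\mathbf u-\mathbf u(0)$. Every vector of length at most $3R$ is a sum of three vectors of length $R$. Therefore

$$
\|\mathbf v(\mathbf z)\|_m\le3\|\mathbf V\|_m\qquad\text{for }|\mathbf z|\le3R .
\tag{19}
$$

By homogeneity and isotropy, $E$ depends on neither $\mathbf x$ nor $\mathbf e$. We may thus average (18) over $\mathbf e$, and over $\mathbf x$ in the ball $B_R$ about the origin.

Now fix $\mathbf y$ and expand $\mathbf G$ in monomials. The result is a finite sum of terms

$$
\frac1{|B_R|}\int_{B_R}\bigl\langle w_i\;P_1(\mathbf v(\mathbf x+\mathbf y))\;(\mathcal Tf)(\mathbf x)\bigr\rangle\,d\mathbf x ,
\qquad f=P_2(\mathbf v)\,\mathbf 1_{B_{3R}},
\tag{20}
$$

where $P_1$ and $P_2$ are monomials of degrees $n-1-j$ and $j$, and

$$
(\mathcal Tf)(\mathbf x)=\int\frac{d\mathbf e}{4\pi}\,\alpha(\mathbf e)\,
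\bigl[f(\mathbf x+R\mathbf e)-f(\mathbf x+\mathbf y+R\mathbf e)\bigr]
$$

for a polynomial $\alpha$. The cutoff in $f$ changes nothing, because all the points involved lie in $B_{3R}$. Terms with $j=0$ vanish, so $1\le j\le n-1$.

The operator $\mathcal T$ has the Fourier multiplier

$$
(1-e^{i\mathbf k\cdot\mathbf y})\int\frac{d\mathbf e}{4\pi}\,\alpha(\mathbf e)\,e^{iR\mathbf k\cdot\mathbf e}.
$$

The first factor is at most $k\rho$ in modulus. Expanding $\alpha$ in spherical harmonics expresses the second as a finite combination of spherical Bessel functions of $kR$, so it is at most $C/(kR)$. By Plancherel's theorem, $\mathcal T$ has norm at most $C\rho/R$ on $L^2(\mathbb R^3)$.

Apply the Cauchy-Schwarz inequality to (20), jointly in space and over the ensemble. Since $2(n-j)\le m$ and $2j\le m$, Hölder's inequality and (19) give

$$
\|w_iP_1\|_2\le C\|\mathbf w\|_m\|\mathbf V\|_m^{\,n-1-j},\qquad
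\|P_2\|_2\le C\|\mathbf V\|_m^{\,j}.
$$

Multiplying these bounds by $C\rho/R$ proves (17). ∎

*Proof of Theorem 1.* Take $\mathbf G=\mathbf V$ and $\mathbf G=V_L\mathbf e$ in the Lemma. Since $\overline{\langle w_iw_j\rangle}=\sigma^2\delta_{ij}/3$, the main terms in (16) are $\sigma^2$ and $\sigma^2/3$. The errors are at most $C(\rho/R)\sigma\|\mathbf V\|_2\le C\kappa\sigma^2$. By symmetry, $\langle H_iV_j\rangle$ is diagonal with equal transverse entries. This gives (6).

Next take $\mathbf G=\mathbf K$. This field generates a special conformal transformation of velocity space, so its symmetrized Jacobian is a multiple of the identity:

$$
\partial_iK_j+\partial_jK_i=4V_L\delta_{ij}.
$$

Also $\mathbf w\cdot\mathbf K(\mathbf w)=|\mathbf w|^2\,\mathbf w\cdot\mathbf e$. Because $\mathbf K$ is quadratic, we obtain exactly

$$
\mathbf w\cdot[\mathbf K(\mathbf V)-\mathbf K(\mathbf V-\mathbf w)]
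=2|\mathbf w|^2V_L-|\mathbf w|^2\,\mathbf w\cdot\mathbf e .
\tag{21}
$$

Only the trace of $w_iw_j$ appears here, which is why no assumption about small-scale isotropy is needed. On averaging, the first term vanishes by (15). The second vanishes because $\overline{\langle|\mathbf w|^2\mathbf w\rangle}$ is a rotation-invariant vector. Only $E$ remains, and (17) with $m=4$ gives (7).

To prove (8), remove the affine part of $\mathbf K$:

$$
\tilde{\mathbf K}=\mathbf K-\langle\mathbf K\rangle-M\mathbf V,\qquad
M=\langle\mathbf K\mathbf V^T\rangle D^{-1}.
$$

As $\langle\mathbf V\rangle=0$, the field $\tilde{\mathbf K}$ is orthogonal to all affine functions of $\mathbf V$. Since $|\mathbf K|=|\mathbf V|^2$, we have $\|\tilde{\mathbf K}\|_2\le\|\mathbf V\|_4^2$.

Let $d=\min(S_2,N_2)$. The entries of $M$, and also $\|\mathbf V\|_4$, are at most $\|\mathbf V\|_4^2/\sqrt d$. Moreover $\operatorname{tr}M=\Gamma$, and $\langle\mathbf H\rangle=0$ by homogeneity. Equations (6) and (7) then give

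$$
\langle(\mathbf H-\boldsymbol\ell)\cdot\tilde{\mathbf K}\rangle
=-\tfrac16\sigma^2\Gamma+O\bigl(\kappa\sigma^2\|\mathbf V\|_4^2/\sqrt d\bigr).
$$

Apply the Cauchy-Schwarz inequality and divide by $\|\mathbf H_0\|_2=\frac16\sigma^2\sqrt{\operatorname{tr}D^{-1}}$. Since $\operatorname{tr}D^{-1}\ge1/d$, this yields (8).

Finally, $\mathbf K=(V_L^2-Z)\mathbf e+2V_L\mathbf V_\perp$, so

$$
\Gamma=\frac{S_3-\langle V_LZ\rangle}{S_2}+\frac{2\langle V_LZ\rangle}{N_2}.
$$

The four-fifths law and (2) give $\langle V_LZ\rangle=2S_3/3$, and (9) follows. ∎

*Proof of Theorem 2.* For integers $a\ge0$ and $b\ge1$ with $a+2b=n+1$, take

$$
\mathbf G=2b\,V_L^aZ^{b-1}\mathbf e-a\,V_L^{a-1}Z^{b-1}\mathbf V_\perp ,
\tag{22}
$$

where the second term is absent if $a=0$. This field is covariant and has degree $n-1$. It is divergence-free in $\mathbf V$, because $\nabla_\perp\cdot(Z^{b-1}\mathbf V_\perp)=2bZ^{b-1}$.

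A vector of length $\rho\le R$ is a sum of two vectors of length $R$, so $\|\mathbf w\|_m\le2\|\mathbf V\|_m$. Hence $E=O(\rho/R)=o(\sigma^2)$.

Expand the main term of (16) in powers of $\mathbf w$. By (12), the terms of degree three and higher are $o(\sigma^2)$. The quadratic term is $\overline{\langle w_iw_j\partial_jG_i\rangle}$. Since $\overline{\tilde F_{ij}}$ is proportional to $\delta_{ij}$, Eq. (11) reduces it to a multiple of $\Psi[\nabla\cdot\mathbf G]=0$, up to $o(\sigma^2)$. Thus $\langle\mathbf H\cdot\mathbf G\rangle=o(\sigma^2)$.

If the linear law holds at order $n$, then $\langle\mathbf G\cdot D^{-1}\mathbf V\rangle=o(1)$. Explicitly,

$$
\frac{2b}{S_2}\langle V_L^{a+1}Z^{b-1}\rangle
=\frac a{N_2}\langle V_L^{a-1}Z^{b}\rangle+o(1).
\tag{23}
$$

For odd $n$, use $a=0,2,\dots,n-1$. The case $a=0$ gives $\langle V_LZ^{(n-1)/2}\rangle=o(1)$. Each later case passes this on to the next moment, and the last gives $S_n=o(1)$.

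For even $n$, chain the cases $a=1,3,\dots,n-1$ to get

$$
S_n=\frac{(n-1)!!}{n!!}\left(\frac{S_2}{N_2}\right)^{n/2}\langle Z^{n/2}\rangle+o(1).
$$

Symmetry about $\mathbf e$ gives $N_n=\langle Z^{n/2}\rangle\,(n-1)!!/n!!$, and (13) follows. ∎

*Proof of Theorem 3.* We start from the Ward identities of Ref. [6], $S_n(R\mp\rho)=\langle(V_L-w_\pm)^n\rangle$. Put $\Delta S_n=S_n(R+\rho)+S_n(R-\rho)-2S_n(R)$. Adding the two identities, and using $\langle w_-^3\rangle=-\langle w_+^3\rangle$, we find

$$
J_2=S_2(\rho)-\tfrac12\Delta S_2,\qquad
J_3=\langle(w_+^2+w_-^2)V_L\rangle-\tfrac13\Delta S_3 .
\tag{24}
$$

Here $\Delta S_2=O(\rho^2/R^2)$, and $\Delta S_3=0$ by the four-fifths law.

By (11), $\langle(\mathbf w\cdot\mathbf y/\rho)^2V_L\rangle$ is independent of the direction of $\mathbf y$ up to $o(\sigma^2)$. By (15), its average over directions is zero. It is therefore $o(\sigma^2)$ in every direction, including $\mathbf y=\pm\rho\mathbf e$. This step is the argument of Ref. [3]. Equation (24) now gives $J_3=o(J_2)$, and since $S_3\ne0$ we have $c_3\to0$.

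By definition, $\langle h\rangle=0$, $\langle hX\rangle=1$ and $\langle hX^2\rangle=c_3\gamma$. The polynomial $q=X^2-\gamma X-1$ is orthogonal to $1$ and $X$, and

$$
\langle q^2\rangle=\phi-1-\gamma^2,\qquad \langle hq\rangle=-(1-c_3)\gamma .
$$

Projecting $h$ on $1$, $X$ and $q$ gives (14). The norm of its component along $q$ gives the stated distance. ∎

These results do not contradict the even-order measurements of Ref. [1]. If $P$ is the probability density of $X$, the function

$$
h(X)=X\,\frac{P(X)+P(-X)}{2P(X)}
$$

has $c_n=1$ at every even order and $c_n=0$ at every odd order. We offer it only as an example. It shows that even moments cannot establish linearity for a skewed signal.

The limits of the results should also be stated. Theorem 1 is free of any closure or fusion hypothesis, and it holds whichever side of the dispute between Refs. [3] and [6] is right. Theorems 2 and 3 are conditional on the fusion rules. In particular, the single-probe law could survive at third order only if the factorization (11) failed. We have not determined the single-probe coefficients $c_4,c_6,\dots$, nor the rate at which $c_3$ decays.

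All statements concern spatial increments, and no data have been analyzed here. Two direct tests suggest themselves: measuring $c_3$ as a function of $\rho/R$, and evaluating (7) in a simulation of isotropic turbulence.

---

[1] A. L. Fairhall, B. Dhruva, V. S. L'vov, I. Procaccia and K. R. Sreenivasan, Phys. Rev. Lett. **79**, 3174 (1997); arXiv:chao-dyn/9701014.

[2] V. S. L'vov and I. Procaccia, Phys. Rev. Lett. **76**, 2898 (1996). See also G. L. Eyink, Phys. Lett. A **172**, 355 (1993).

[3] V. S. L'vov and I. Procaccia, Phys. Rev. E **54**, 6268 (1996); arXiv:chao-dyn/9607006.

[4] A. S. Monin and A. M. Yaglom, *Statistical Fluid Mechanics*, Vol. II (MIT Press, 1975).

[5] R. H. Kraichnan, Phys. Rev. Lett. **72**, 1016 (1994).

[6] R. Benzi, L. Biferale, G. Ruiz-Chavarria, S. Ciliberto and F. Toschi, Phys. Fluids **11**, 2215 (1999); arXiv:chao-dyn/9811021.

[7] J. Friedrich, G. Margazoglou, L. Biferale and R. Grauer, Phys. Rev. E **98**, 023104 (2018); arXiv:1804.09200.

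[8] M. Warnecke, *Multipoint statistical turbulent dynamics from Hopf equation closures*, arXiv:2603.11595.

[9] N. Takahashi *et al.*, *Probability density function of longitudinal velocity increment in homogeneous turbulence*, arXiv:chao-dyn/9803010.

[10] R. J. Hill and O. N. Boratav, Phys. Fluids **13**, 276 (2001); V. Yakhot, Phys. Rev. E **63**, 026307 (2001).

[11] B. Dhruva, Y. Tsuji and K. R. Sreenivasan, Phys. Rev. E **56**, R4928 (1997); K. P. Iyer, K. R. Sreenivasan and P. K. Yeung, Phys. Rev. Fluids **5**, 054605 (2020).

[12] S. B. Pope and E. S. C. Ching, Phys. Fluids A **5**, 1529 (1993).
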